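\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prodef}[thm]{Proposition--Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathcal{T}}
\def\Tb{\overline{\mathcal{T}}}
\def\C{\mathcal{C}}
\def\Mod{\mathrm{Mod}}
\def\Isom{\mathrm{Isom}}

\title[Weil--Petersson isometries for Klein surfaces]{Weil--Petersson isometries of the Teichm\"uller spaces of Klein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Weil--Petersson isometry group of the Teichm\"uller space of every closed or punctured non-orientable hyperbolic surface: all isometries come from mapping classes. This answers a question of Stukow, Szepietowski and Szmelter-Tomczuk. We first describe the metric completion, which has faces of codimension one. We then show that an isometry is determined by its behaviour at a corner where these faces meet. Finally, we use the corners obtained by pinching cross-caps to reduce the problem to the orientable case. The method also applies to surfaces with boundary of Euler characteristic at most $-2$.
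\end{abstract}

\maketitle
\tableofcontents

\subsection*{Introduction}
The \emph{Weil--Petersson metric} is the Riemannian metric on Teichm\"uller space dual to the $L^2$ norm on holomorphic quadratic differentials. For a non-orientable surface it is obtained by restriction from the Teichm\"uller space of the orientation cover. Mapping classes act on it by isometries.

For orientable surfaces there are no other isometries. This is the theorem of H.~Masur and M.~Wolf \cite{MW}. Its proof was simplified by S.~Wolpert \cite{Wo}, and the remaining surfaces of low complexity were treated by J.~Brock and D.~Margalit \cite{BM}. Recently M.~Stukow, B.~Szepietowski and J.~Szmelter-Tomczuk \cite{SST} proved that the Weil--Petersson metric of a non-orientable surface is quasi-isometric to its pants graph. They ask whether its isometry group is isomorphic to the mapping class group.

We answer this question for all topological types. Let $N_{g,n}$ be the connected sum of $g\geq1$ projective planes, with $n$ punctures.

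\begin{main}\label{A}
Suppose that $N=N_{g,n}$ is hyperbolic, that is, $g+n\geq3$. Every Weil--Petersson isometry of $\T(N)$ is induced by a homeomorphism of $N$. The isometry group is
\begin{itemize}
\item $\Mod(N)$ if $g+n\geq4$;
\item $\mathrm{PGL}(2,\Z)$ if $(g,n)=(3,0)$;
\item the infinite dihedral group if $(g,n)=(2,1)$;
\item $\Z/2\Z$ if $(g,n)=(1,2)$.
\end{itemize}
In the last three cases it is not isomorphic to $\Mod(N)$. Moreover, the metric space $\T(N)$ determines $g$ and $n$.
\end{main}

The first case belongs to a more general statement, which allows boundary and compares different surfaces. It covers the Teichm\"uller spaces of all real algebraic curves of genus at least three, with or without real points.

\begin{main}\label{B}
Let $X$ and $Y$ be surfaces of Euler characteristic at most $-2$, each of which is non-orientable or has non-empty boundary. Every Weil--Petersson isometry $\T(X)\to\T(Y)$ is induced by a homeomorphism $X\to Y$, unique up to isotopy.
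\end{main}

The bound on the Euler characteristic is sharp (\S\ref{sharp}).

\subsection*{Conventions}
A \emph{surface} is a compact connected surface with finitely many interior points removed, and has negative Euler characteristic. We call it \emph{classical} if it is orientable without boundary, and we reserve the name \emph{Klein surface} for the others. The classical surface of genus $g$ with $n$ punctures is $S_{g,n}$. A \emph{multicurve} on a classical surface is a possibly empty set of isotopy classes of disjoint, essential, non-peripheral simple closed curves.

Hyperbolic metrics are complete, of finite area, with geodesic boundary. Boundary lengths are not fixed in the Teichm\"uller space $\T(X)$. The group $\Mod(X)$ consists of the isotopy classes of all homeomorphisms of $X$. An \emph{isometry} is a distance-preserving bijection.

The \emph{double} $X^d$ of a Klein surface $X$ is its orientation cover, with the two points above each boundary point identified. It is a classical surface with an orientation-reversing involution $\sigma$, and $X=X^d/\sigma$. The involution acts on $\T(X^d)$ as an antiholomorphic Weil--Petersson isometry, whose fixed set is $\T(X)$ (see \cite[Ch.~4]{SS}). We give $\T(X)$ one half of the induced metric tensor. This constant has no effect on the statements above.

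\section{Geodesics and strata}

Throughout this section $X$ is a Klein surface.

\subsection{The four types of geodesics}
Let $\C(X)$ be the following simplicial complex. Its vertices are the $\sigma$-orbits $\{\alpha,\sigma\alpha\}$ that are multicurves of $X^d$. A set $\tau$ of vertices is a simplex if its union $\tilde\tau$ is a multicurve.

Fix a hyperbolic metric on $X$, realize the curves of $X^d$ by geodesics, and project them to $X$. If $\sigma\alpha=\alpha$, then $\sigma$ acts on the circle $\alpha$ by a half-turn, by the identity, or by a reflection. The vertices therefore correspond to four types of simple geodesics:
\begin{itemize}
\item two-sided closed geodesics in the interior of $X$, when $\sigma\alpha\neq\alpha$;
\item one-sided closed geodesics;
\item boundary components;
\item \emph{arcs}, orthogonal to the boundary at both endpoints.
\end{itemize}
Simplices are families of disjoint geodesics. In particular, an arc is not adjacent to the boundary components containing its endpoints. We call the vertices of the last three types \emph{real}, and a simplex \emph{real} if all its vertices are.

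\begin{lem}\label{invariant}
Let $R\neq S_{0,3}$ be a classical surface with an orientation-reversing involution $\sigma$. Then $R$ contains an essential, non-peripheral simple closed curve invariant under $\sigma$.
\end{lem}

\begin{proof}
Give $R$ an invariant hyperbolic metric and put $Z=R/\sigma$. Here $Z$ may have punctures on its boundary. If $Z$ is non-orientable, lift a one-sided simple closed geodesic. If $Z$ has a compact boundary component, lift that component.

Otherwise $Z$ is orientable, and its boundary is a non-empty union of open intervals. If $Z$ contains a non-separating simple arc with endpoints on the boundary, the double of that arc is non-separating in $R$. If not, $Z$ is a disc with $b$ boundary punctures and $n$ interior punctures, and $R=S_{0,b+2n}$ with $b+2n\geq4$. Take an arc cutting off one interior puncture if $n>0$, and two boundary punctures if $n=0$. Its double encloses exactly two punctures.
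\end{proof}

\begin{cor}\label{maximal}
If $\mu$ is a maximal simplex of $\C(X)$, then $\tilde\mu$ is a pants decomposition of $X^d$.
\end{cor}

\begin{proof}
Suppose that a component $R$ of $X^d\setminus\tilde\mu$ is not a pair of pants. If $\sigma R\neq R$, a curve of $R$ and its image enlarge $\mu$. If $\sigma R=R$, the lemma enlarges $\mu$.
\end{proof}

\subsection{The completion}
We use the following description of the Weil--Petersson completion $\Tb(S)$ of a classical surface, due to Masur \cite{Ma}, Daskalopoulos and Wentworth \cite{DW}, Wolpert \cite{Wo} and Yamada \cite{Ya}. An account of all three points is given in \cite{Wo}.

Let $V$ be the set $[0,\infty)\times\R$, with coordinates $(\ell,\theta)$, in which the line $\ell=0$ is collapsed to a point. The sets $\{\ell<\varepsilon\}$ form a basis of neighbourhoods of this point.

\begin{thm}\label{known}
Let $S$ be a classical surface.
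\begin{enumerate}
\item $\Tb(S)$ is a $\mathrm{CAT}(0)$ space. It is the disjoint union of strata $\T_\tau(S)$, indexed by the multicurves $\tau$ that are pinched. With the induced distance, $\T_\tau(S)$ is the product of the Weil--Petersson Teichm\"uller spaces of the components of $S\setminus\tau$.
\item The interior of a geodesic segment from $\T_\tau(S)$ to $\T_{\tau'}(S)$ lies in $\T_{\tau\cap\tau'}(S)$.
\item For a pants decomposition $P$, the union of the strata $\T_\tau(S)$ with $\tau\subset P$ is open. The Fenchel--Nielsen coordinates $(\ell_\alpha,\theta_\alpha)_{\alpha\in P}$, with twists measured in full turns, extend to a homeomorphism of this union onto $V^P$.
\end{enumerate}
\end{thm}

Write $\Tb(X)$ for the fixed set of $\sigma$ in $\Tb(X^d)$. It is closed and convex, hence complete and $\mathrm{CAT}(0)$. It is the disjoint union of the \emph{strata}
$$\T_\tau(X)=\Tb(X)\cap\T_{\tilde\tau}(X^d),$$
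where $\tau$ runs over the simplices of $\C(X)$. The empty simplex gives $\T(X)$.

Each stratum is convex, and is the fixed set of an isometric involution of a Riemannian manifold. Its distance is therefore that of a Riemannian metric.

\begin{pro}\label{chart}
Let $\mu$ be a maximal simplex with $r$ real vertices and $s$ other vertices. The union of the strata $\T_\tau(X)$ with $\tau\subset\mu$ is open in $\Tb(X)$ and homeomorphic to
$$[0,\infty)^r\times V^s.$$
In this chart $\T_\tau(X)$ is the set where exactly the lengths indexed by $\tau$ vanish.
\end{pro}

\begin{proof}
By Corollary~\ref{maximal} we may use the coordinates of $\tilde\mu$. On a boundary circle of a pair of pants, the feet of the two seams are antipodal. Hence $\theta_\alpha$ modulo $\frac12\Z$ depends only on the oriented hyperbolic surface and its pants decomposition, and it changes sign with the orientation. By continuity there are constants $k_\alpha$ such that
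$$\ell_{\sigma\alpha}(\sigma x)=\ell_\alpha(x),\qquad
\theta_{\sigma\alpha}(\sigma x)=k_\alpha-\theta_\alpha(x).$$
If $\sigma\alpha\neq\alpha$, the fixed set in the corresponding factor $V\times V$ is the graph of a homeomorphism of $V$. If $\sigma\alpha=\alpha$, the fixed set in $V$ is the closed half-line $\theta=k_\alpha/2$.
\end{proof}

We read three facts from these charts. First, $\T(X)$ is open and dense in $\Tb(X)$, which is thus its completion. Next, $\T_{\tau'}(X)$ lies in the closure of $\T_\tau(X)$ if and only if $\tau\subset\tau'$. Finally, the stratum of a vertex has codimension one if the vertex is real, and two otherwise.

\subsection{Action of isometries on the strata}
An isometry extends uniquely to the completions, and we keep the same letter for the extension.

\begin{pro}\label{strata}
Let $\phi:\T(X)\to\T(Y)$ be an isometry, where $X$ and $Y$ are Klein surfaces. There is a simplicial isomorphism $\phi_*:\C(X)\to\C(Y)$ such that $\phi(\T_\tau(X))=\T_{\phi_*\tau}(Y)$ for all $\tau$. A vertex $u$ is real if and only if $\phi_*u$ is real.
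\end{pro}

\begin{proof}
We claim that two distinct points lie in the same stratum if and only if both are interior points of one geodesic segment. The condition is sufficient by Theorem~\ref{known}(2). Conversely, the segment between two points of a stratum is a Riemannian geodesic of that stratum, so it can be prolonged a little at both ends. The result is a local geodesic of a $\mathrm{CAT}(0)$ space, hence a geodesic \cite[II.1.4]{BH}.

Thus $\phi$ maps strata onto strata. It preserves their closure relations, which gives $\phi_*$, and their codimensions, which gives the last assertion.
\end{proof}

In the same way, an isometry between the Teichm\"uller spaces of two classical surfaces induces an isomorphism of their complexes of multicurves.

\subsection{Comments}
The passage from an isometry to a simplicial map is the first step of \cite{MW} and \cite{Wo}. Invariant pants decompositions and the degenerations of real curves were studied by M.~Sepp\"al\"a \cite{Se}.

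In the orientable case one continues with a rigidity theorem for the curve complex or the pants graph. Non-orientable analogues exist: F.~Atalan and M.~Korkmaz \cite{AK} treat the curve complex of $N_{g,n}$ for $g+n\geq5$, and Stukow and Szepietowski treat the pants graph (see \cite{SST}). We use neither. We rely instead on the strata of codimension one, which do not exist for classical surfaces. They allow a single argument for all genera, with or without boundary.

\section{Corners of the completion}

A \emph{corner} of a Klein surface $X$ is a real simplex that is maximal among real simplices.

\subsection{Rigidity}
Near the stratum of a real simplex, the completion is locally compact and is a manifold with boundary. This has the following consequence.

\begin{pro}\label{rigid}
Let $\tau$ be a real simplex and $\phi$ an isometry of $\T(X)$. If $\phi$ fixes $\T_\tau(X)$ pointwise and $\phi_*$ fixes each vertex of $\tau$, then $\phi$ is the identity.
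\end{pro}

We need two classical theorems.
\begin{itemize}
\item The isometry group of a connected Riemannian manifold, complete or not, is a Lie group acting properly (van Dantzig--van der Waerden and Myers--Steenrod; see \cite[I.4 and VI.3]{KN}).
\item A homeomorphism of finite order of a connected manifold that fixes a non-empty open set pointwise is the identity (Newman \cite{Ne}).
\end{itemize}

\begin{proof}
We omit $X$ from the notation. Let $K$ be the group of all isometries satisfying the two hypotheses.

We first show that $K$ is compact. A sequence of isometries converging pointwise on $\T$ also converges pointwise on $\Tb$. A limit of elements of $K$ therefore fixes $\T_\tau$ pointwise and maps the closure of $\T_{\{u\}}$ into itself for every $u\in\tau$. So $K$ is closed in $\Isom(\T)$.

Write $\tau=\{u_1,\dots,u_r\}$. By Proposition~\ref{chart}, the union of the $\T_\rho$ with $\rho\subset\tau$ is an open subset of $\Tb$ homeomorphic to $[0,\infty)^r\times\R^e$, where $e=\dim\T_\tau$. Hence a small closed ball $B$ centred at a point of $\T_\tau$ is compact. Choose $x\in B\cap\T$, and let $\delta>0$ be its distance to $\Tb\setminus\T$. The orbit $Kx$ lies in
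$$\{y\in B : d(y,\Tb\setminus\T)\geq\delta\},$$
a compact subset of $\T$. By properness, $K$ is a compact Lie group.

Now let $\psi\in K$ have finite order, and put $\rho_j=\{u_1,\dots,u_j\}$. We show by descending induction that $\psi$ fixes $\T_{\rho_j}$ pointwise. This holds for $j=r$. Suppose that it holds for some $j\geq1$. The set $\T_{\rho_{j-1}}\cup\T_{\rho_j}$ is invariant under $\psi$, and is homeomorphic to a closed Euclidean half-space with boundary $\T_{\rho_j}$. Extend $\psi$ by the identity on the other half-space. Newman's theorem shows that the extension is the identity, which completes the induction.

For $j=0$ we obtain $\psi=\mathrm{id}$. A compact Lie group without torsion is trivial, so $K$ is trivial.
\end{proof}

\begin{rem}
The hypothesis that $\tau$ is real is necessary. The Dehn twist about a two-sided geodesic fixes the stratum of that geodesic pointwise.
\end{rem}

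\subsection{Orienting corners}

\begin{prodef}\label{corners}
Let $\tau$ be a corner of $X$.
\begin{enumerate}
\item If $\tau$ contains an arc, then $\T_\tau(X)$ is a point.
\item If $\tau$ contains no arc, then it contains all boundary components, and $X_\tau=X\setminus\tau$ is a classical surface with $\chi(X_\tau)=\chi(X)$. The stratum $\T_\tau(X)$ is canonically isometric to $\T(X_\tau)$.
\end{enumerate}
In the second case we call $\tau$ an \emph{orienting} corner.
\end{prodef}

\begin{proof}
By Lemma~\ref{invariant} and maximality, every $\sigma$-invariant component of $X^d\setminus\tilde\tau$ is a pair of pants. Also, removing boundary components and disjoint one-sided curves does not disconnect $X$, since the core of a M\"obius band does not separate it.

Suppose that $\tau$ contains an arc. Every component of $X\setminus\tau$ is then adjacent to an arc of $\tau$, so it contains points of $\partial X$ near an endpoint of that arc. Thus every component of $X^d\setminus\tilde\tau$ contains a fixed point of $\sigma$. All these components are invariant, hence are pairs of pants. This proves (1).

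Suppose that $\tau$ contains no arc. It contains every boundary component, since the only other vertices meeting one are arcs. The surface $X_\tau$ is connected, and $X^d\setminus\tilde\tau$ is its orientation cover. If this cover were connected, it would be an invariant component of even Euler characteristic, hence not a pair of pants. So it consists of two copies of $X_\tau$ exchanged by $\sigma$. By Theorem~\ref{known}(1), $\T_\tau(X)$ is the diagonal of $\T(X_\tau)\times\T(X_\tau)$. With our normalization it is isometric to $\T(X_\tau)$.
\end{proof}

Any corner containing all boundary components is orienting. Hence orienting corners exist, and every one-sided geodesic belongs to one.

Let $\tau$ be orienting. The ends of $X_\tau$ are the punctures of $X$, together with one end for each $u\in\tau$, which we also denote by $u$. The link of $\tau$ is the complex of multicurves of $X_\tau$. The closure of $\T_\tau(X)$ is $\Tb(X_\tau)$, with the same strata.

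\subsection{Dual geodesics}
Let $\tau$ be an orienting corner and $P$ a pants decomposition of $X_\tau$. Then $\mu=\tau\cup P$ is a maximal simplex, which cuts $X$ into pairs of pants. Each $u\in\tau$ gives exactly one boundary circle of one of them, denoted $Q_u$. A vertex $u'\notin\mu$ is \emph{dual} to $u\in\mu$ if it meets $u$ and no other member of $\mu$.

\begin{lem}\label{dual}
\begin{enumerate}
\item Every member of $\mu$ has a dual. Every one-sided member has a one-sided dual.
\item Let $u\in\tau$ and $v\in\mu$ be distinct, with duals $u'$ and $v'$. Then $u'$ meets $v'$ if and only if $v$ bounds $Q_u$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $u\in P$, take a curve of $X_\tau$ crossing $u$ in the complement of $P\setminus\{u\}$. For $u\in\tau$, take a simple arc in $Q_u$ from the circle $u$ to itself that separates the two other ends of $Q_u$. If $u$ is one-sided, choose its endpoints antipodal. The preimage of this arc in $X^d$ is an invariant simple closed curve. It crosses the lift of $u$ twice without forming a bigon, and it misses the rest of $\tilde\mu$, so it defines a dual. When $u$ is one-sided the arc closes up in $X$ and has connected preimage, so this dual is one-sided.

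(2) The geodesic $u'$ lies in the union of $u$ and the interior of $Q_u$. Likewise $v'$ lies in the union of $v$ and the interiors of the pairs of pants bounded by $v$. If $v$ does not bound $Q_u$, these sets are disjoint.

Suppose that $v$ bounds $Q_u$. Then $u'$ contains a simple geodesic arc $a$ of $Q_u$ from the circle $u$ to itself. This arc cuts $Q_u$ into two annuli, each containing one of the other two ends. Also $v'$ contains a geodesic arc $b$ crossing $Q_u$, with both endpoints on circles corresponding to $v$. If $b$ missed $a$, it would lie in one annulus with both endpoints on the same boundary circle. It would then be homotopic into that circle relative to its endpoints, which is impossible for a geodesic.
\end{proof}

\begin{pro}\label{types}
Let $X$ and $Y$ be Klein surfaces of Euler characteristic at most $-2$, and $\phi:\T(X)\to\T(Y)$ an isometry. Then $\phi_*$ preserves orienting corners and each of the four types of vertices.
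\end{pro}

\begin{proof}
By Proposition~\ref{strata}, $\phi_*$ preserves real vertices, hence corners. The Teichm\"uller space of a classical surface with $\chi\leq-2$ has positive dimension. So the orienting corners are exactly the corners whose stratum is not a point, and they are preserved.

An arc belongs to no orienting corner, and a boundary component belongs to all of them. A one-sided geodesic $u$ belongs to at least one. It does not belong to all, since by Lemma~\ref{dual}(1) it meets another one-sided geodesic, and an orienting corner containing the latter omits $u$. This distinguishes the three real types.
\end{proof}

\section{The case of Euler characteristic at most $-2$}

We prove Theorem~\ref{B}. Let $\phi:\T(X)\to\T(Y)$ be an isometry. Fix an orienting corner $\tau$ of $X$, and let $\tau'=\phi_*\tau$, an orienting corner of $Y$.

\subsection{Restriction to a corner}
We use two published results on classical surfaces.

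\begin{thm}[{Masur--Wolf \cite{MW}, Brock--Margalit \cite{BM}}]\label{mw}
For every classical surface $S$, every Weil--Petersson isometry of $\T(S)$ is induced by a homeomorphism of $S$.
\end{thm}

\begin{thm}[{Luo \cite{Lu}}]\label{luo}
If two classical surfaces with $3g-3+n\geq2$ have isomorphic curve complexes, then they are homeomorphic, or they form one of the pairs $\{S_{1,2},S_{0,5}\}$ and $\{S_{2,0},S_{0,6}\}$.
\end{thm}

\begin{lem}\label{restriction}
The isometry $\T(X_\tau)\to\T(Y_{\tau'})$ obtained by restricting $\phi$ is induced by a homeomorphism $h:X_\tau\to Y_{\tau'}$. For any such $h$ and every curve $\alpha$ of $X_\tau$, we have $\phi_*\alpha=h(\alpha)$.
\end{lem}

\begin{proof}
The surfaces $X_\tau$ and $Y_{\tau'}$ have $\chi\leq-2$ and at least one end. Their Teichm\"uller spaces have the same dimension, and their curve complexes are isomorphic. In complex dimension one, both surfaces are $S_{0,4}$. In higher dimension, Theorem~\ref{luo} shows that they are homeomorphic unless they are $S_{1,2}$ and $S_{0,5}$.

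This last case cannot occur. The isometry group of $\T(S_{0,5})$ is transitive on the strata of single curves. By Theorem~\ref{mw}, that of $\T(S_{1,2})$ is not, because $S_{1,2}$ has both separating and non-separating curves.

Theorem~\ref{mw} now provides $h$. The maps induced by $h$ and $\phi$ agree on the closure of $\T_\tau(X)$, so they act in the same way on its strata.
\end{proof}

\subsection{Locating the cross-caps and the boundary}
The metric on $\T(X_\tau)$ does not tell us which ends come from $\tau$. We recover this information from the dual geodesics.

\begin{pro}\label{ends}
The homeomorphism $h$ can be chosen to send the end $u$ to the end $\phi_*u$, for every $u\in\tau$.
\end{pro}

\begin{proof}
For $u\in\tau$, let $\pi(u)$ be the end of $X_\tau$ that $h$ sends to $\phi_*u$. The map $\pi$ is injective, and we want $\pi(u)=u$.

Let $P$ be a pants decomposition of $X_\tau$. Then $\phi_*$ maps $\tau\cup P$ to $\tau'\cup h(P)$ and preserves duality. Applying Lemma~\ref{dual} in $X$ and in $Y$, we obtain, for distinct $u\in\tau$ and $v\in\tau\cup P$,
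\begin{equation}\label{adj}
v\text{ bounds }Q_u\quad\Longleftrightarrow\quad \phi_*v\text{ bounds }Q_{\phi_*u}.
\end{equation}
For an end $e$ of $X_\tau$, let $A_P(e)$ be the set of curves of $P$ bounding the pair of pants that contains $e$. Taking $v\in P$ in \eqref{adj} gives
\begin{equation}\label{same}
A_P(u)=A_P(\pi(u))\qquad\text{for every }P.
\end{equation}
There is nothing to prove if $X_\tau$ has one end. Four cases remain.

\begin{itemize}
\item \emph{$X_\tau$ has at least three ends and is not $S_{0,4}$.} Suppose that $\pi(u)\neq u$, and choose a third end $e$. Let $P$ contain a curve $\alpha$ cutting off a pair of pants with ends $u$ and $e$. Then $A_P(u)=\{\alpha\}$. By \eqref{same}, the other side of $\alpha$ is a pair of pants with two ends. Thus $X_\tau=S_{0,4}$, a contradiction.

\item \emph{$X_\tau$ has two ends and genus at least two.} Suppose that $\pi(u)\neq u$. Let $P$ contain a curve $\alpha$ separating the two ends, with positive genus on each side. Then $A_P(u)$ contains a curve other than $\alpha$, lying on the side of $u$. This curve is not in $A_P(\pi(u))$, contrary to \eqref{same}.

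\item \emph{$X_\tau=S_{1,2}$.} The hyperelliptic involution exchanges the two ends and acts trivially on Teichm\"uller space. Composing $h$ with it if necessary, we arrange that $\pi$ fixes one element of $\tau$. By injectivity it also fixes the second, if there is one.

\item \emph{$X_\tau=S_{0,4}$.} There is a group $(\Z/2\Z)^2$ of mapping classes acting trivially on Teichm\"uller space and transitively on the ends. So we may assume that $\pi(u)=u$ for one $u\in\tau$. Given another $v\in\tau$, choose a curve $\alpha$ with $u$ and $v$ on the same side, and take $P=\{\alpha\}$. By \eqref{adj}, the ends $\pi(u)$ and $\pi(v)$ lie on the same side of $\alpha$. Hence $\pi(v)=v$.\qedhere
\end{itemize}
\end{proof}

\subsection{Restoring the cross-caps}\label{glue}
Choose $h$ as in Proposition~\ref{ends}. By Proposition~\ref{types}, it sends one-sided geodesics of $\tau$ to one-sided geodesics, boundary components to boundary components, and hence punctures to punctures.

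After an isotopy, $h$ extends to the bordered surfaces obtained by cutting $X$ and $Y$ along the one-sided members of $\tau$ and $\tau'$. We recover $X$ and $Y$ by identifying antipodal points on the new boundary circles. A further isotopy makes $h$ a rotation or a reflection on each of these circles, so that it commutes with the identifications (compare \cite[Lemme~4.1]{Ge}). We obtain a homeomorphism $f:X\to Y$.

The isometry induced by $f$ agrees with $\phi$ on $\T_\tau(X)$, and $f(u)=\phi_*u$ for each $u\in\tau$. By Proposition~\ref{rigid}, applied to the composite of $\phi$ with the inverse of this isometry, $\phi$ is induced by $f$.

\subsection{Uniqueness}
Let $f$ be a homeomorphism of $X$ acting trivially on $\T(X)$. After an isotopy it is an isometry of some hyperbolic metric on $X$. Its orientation-preserving lift $f^d$ acts holomorphically on $\T(X^d)$ and fixes $\T(X)$ pointwise.

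Since $\T(X)$ is the non-empty fixed set of an antiholomorphic involution, it is totally real of maximal dimension. By the identity theorem, $f^d$ acts trivially on $\T(X^d)$. The mapping class group of a classical surface acts faithfully except for $S_{0,3}$, $S_{0,4}$, $S_{1,1}$, $S_{1,2}$ and $S_{2,0}$ (see \cite{BM}), and here $\chi(X^d)\leq-4$. So $f^d$ is a hyperbolic isometry isotopic to the identity. It is therefore the identity, and so is $f$. This completes the proof of Theorem~\ref{B}.\qed

\begin{cor}
Under the hypotheses of Theorem~\ref{B}, every isometry $\T(X)\to\T(Y)$ extends to a unique biholomorphism $\T(X^d)\to\T(Y^d)$, which is a Weil--Petersson isometry.
\end{cor}

\begin{proof}
Take the orientation-preserving lift of $f$. Uniqueness follows from the identity theorem.
\end{proof}

\section{The case of Euler characteristic $-1$}

\subsection{The three non-orientable surfaces without boundary}
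Let $N=N_{g,3-g}$ with $g\in\{1,2,3\}$. A \emph{frame} is an ordered family of $g$ disjoint one-sided geodesics. The complement of a frame is connected, has Euler characteristic $-1$ and has three ends. It is thus $S_{0,3}$, and the stratum of a frame is a point.

\begin{pro}\label{small}
Every isometry of $\T(N)$ is induced by a homeomorphism, and the isometry group acts simply transitively on the frames.
\end{pro}

\begin{proof}
The real vertices of $\C(N)$ are the one-sided geodesics, so isometries permute the frames by Proposition~\ref{strata}. An isometry fixing a frame fixes the single point of its stratum, hence is the identity by Proposition~\ref{rigid}. On the other hand, every permutation of the ends of $S_{0,3}$ is realized by a homeomorphism. The gluing of \S\ref{glue} then shows that $\Mod(N)$ is already transitive on the frames.
\end{proof}

We identify the three groups, using the description of the curves on these surfaces in \cite{Sc}.
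\begin{itemize}
\item $N_{1,2}$ has exactly two one-sided geodesics. Its isometry group is $\Z/2\Z$.
\item The one-sided geodesics of $N_{2,1}$ span a bi-infinite line in $\C(N_{2,1})$. The isometry group acts simply transitively on the oriented edges of this line, so it is the infinite dihedral group.
\item We have $\Mod(N_{3,0})\simeq\mathrm{GL}(2,\Z)$ by \cite{BC}, and the kernel of its action on Teichm\"uller space is $\{\pm I\}$ by \cite[\S3.4]{Ge}. The isometry group is $\mathrm{PGL}(2,\Z)$.
\end{itemize}

In each case, the reflection in the seams of the pair of pants complementary to a frame commutes with the antipodal identifications. It defines a non-trivial isometry of every hyperbolic structure, the hyperelliptic involution of \cite[\S1.2]{Ge}. The kernel of $\Mod(N)\to\Isom(\T(N))$ is therefore a non-trivial finite normal subgroup. The infinite dihedral group and $\mathrm{PGL}(2,\Z)$ have no such subgroup, and for $N_{1,2}$ the two groups have different orders. So $\Mod(N)$ is not isomorphic to the isometry group.

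\subsection{End of the proof of Theorem~\ref{A}}
The case $g+n\geq4$ is Theorem~\ref{B} with $X=Y=N_{g,n}$, and we have just treated $g+n=3$. It remains to recover $(g,n)$ from the metric. The genus $g$ is the largest number of disjoint one-sided geodesics, that is, the largest cardinality of a real simplex. By Proposition~\ref{strata} it is an isometry invariant. The dimension $3g-6+2n$ then gives $n$.\qed

\subsection{An exceptional isometry}\label{sharp}
Let $p$ be a real polynomial of degree six with simple roots, positive on $\R$. The genus two curve $y^2=p(x)$ carries the two antiholomorphic involutions
$$\sigma_\pm(x,y)=(\bar x,\pm\bar y).$$
The quotient by $\sigma_-$ is $N_{3,0}$, and the quotient by $\sigma_+$ is a torus with one boundary component. Their product is the hyperelliptic involution, which acts trivially on $\T(S_{2,0})$. So $\sigma_+$ and $\sigma_-$ have the same fixed set in $\T(S_{2,0})$.

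The Teichm\"uller spaces of these two non-homeomorphic surfaces are thus isometric. The isometry is the correspondence of \cite[\S1.1]{Ge}, which identifies antipodal points on the boundary of the torus. Hence Theorem~\ref{B} does not extend to Euler characteristic $-1$.

\end{document}
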